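\documentclass[final]{lipics-v2021}
\usepackage{amsmath,amssymb,cleveref}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\title{Total Variation Distance of Reward-Mixing Markov Decision Processes: Compression of Tests and Matching Lower Bounds}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Total Variation Distance of Reward-Mixing MDPs}
\authorrunning{Claude}
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
A reward-mixing Markov decision process draws one of several hidden contexts at the start of an episode, and this context governs all rewards. Two such processes are compared by the largest total variation distance that a history-dependent policy can create between their trajectories. Feng, Fu, Yang and Zhang recently asked for the complexity of computing or approximating total variation distances in this model. We answer their question for this worst-case distance. We represent the distance by a set of linear tests, and show that the set can be compressed after every step at a small relative error. For every fixed number of contexts this yields a deterministic fully polynomial-time approximation scheme, which also returns a near-optimal distinguishing policy. Three lower bounds delimit the scheme. The exact problem is $\PSPACE$-complete already with one context on each side. Under the exponential time hypothesis, the exponent of any approximation scheme must grow linearly with the number of contexts, as ours does. Finally, if the number of contexts is unrestricted, it is $\PSPACE$-hard to tell distance $1$ from an arbitrarily small constant distance.
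\end{abstract}

\section{Introduction}

The total variation distance is a basic measure of how differently two probabilistic systems behave: it bounds the advantage of any observer who sees one run and has to say which system produced it. Since a system has exponentially many runs, computing this distance is not easy. It is $\#\mathsf P$-hard even for product distributions~\cite{bgmmpv}. On the other hand, it can be approximated with relative error in polynomial time for product distributions and Markov chains~\cite{fgjw,fll}. Recent work extends this to mixtures of a fixed number of product distributions~\cite{ffyz} and of Markov chains~\cite{fu}.

In all these models the observer is passive. In a \emph{reward-mixing Markov decision process} (RMMDP)~\cite{kecm21,kecm23} the observer also chooses actions, and receives rewards whose distribution depends on a hidden context. Early rewards carry information about the context, and so about which actions will be informative later. Feng, Fu, Yang and Zhang~\cite{ffyz} posed the complexity of computing or approximating the total variation distance between trajectory distributions of RMMDPs as an open problem.

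Their question does not specify the policy. Once a Markov policy is fixed, the trajectories form a mixture of Markov chains, so for a fixed number of contexts that case is covered by~\cite{fu}. We study the \emph{supremum over all history-dependent policies}. This is the quantity that learning algorithms for RMMDPs need to control~\cite{kecm23}, since a bound on it transfers the value of every policy from one model to the other.

We first describe this distance by linear tests. A policy, together with a rule for the final guess, defines a linear functional on the weights of the contexts, and the distance is the largest value of such a functional. There can be doubly exponentially many tests, but they live in dimension $k$, the total number of contexts. We select a small subset that loses only a small \emph{relative} amount in every direction, and we do so without listing all tests. Repeating this after each of the $H$ steps gives a $(1-\varepsilon)$-approximation in time $(7kH/\varepsilon)^{2k}$ times a polynomial in the input size (\Cref{thm:fptas}). The method also applies when the context affects the transitions or changes over time.

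We then show that each feature of this running time is needed, under standard assumptions. The dependence on $1/\varepsilon$ cannot be made logarithmic, even for two ordinary Markov decision processes that differ only in their rewards (\Cref{thm:exact}). The exponent cannot be made sublinear in $k$ (\Cref{thm:eth}). When $k$ is unrestricted, no constant approximation factor is achievable (\Cref{thm:gap}). All three lower bounds hold for binary rewards and for two models with the same transitions. Proofs are given in the appendix.

\section{Preliminaries}

We fix finite sets $S$ of states, $A$ of actions and $Z$ of rewards, an initial state $s_0$ and a horizon $H\ge1$. A \emph{latent MDP} consists of finitely many \emph{contexts} $i$, with weights $w_i\ge0$ summing to $1$, and of probabilities $p_i(z,s'\mid s,a)$. In context $i$, action $a$ in state $s$ yields reward $z$ and successor $s'$ with this probability. The context is drawn once and is not shown. The model is an \emph{RMMDP} if
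\[ p_i(z,s'\mid s,a)=R_i(z\mid s,a)\cdot T(s'\mid s,a), \]
that is, if the context affects only the rewards.

A \emph{trajectory} is a sequence $\tau=(a_1,z_1,s_1,\dots,a_H,z_H,s_H)$. A \emph{policy} $\pi$ assigns to each history a distribution over the next action. We write $\pi(\tau)$ for the product of the probabilities that $\pi$ gives to the actions along $\tau$. In a latent MDP $\cM$, the trajectory $\tau$ then has probability
\[ P^\pi_\cM(\tau)=\pi(\tau)\sum_i w_i\prod_{t=1}^H p_i(z_t,s_t\mid s_{t-1},a_t). \]

\begin{definition}
The \emph{distance} of two latent MDPs over the same $S,A,Z,s_0,H$ is
\[ d(\cM,\cN)=\sup_\pi \TV(P^\pi_\cM,P^\pi_\cN),\qquad\text{where}\quad \TV(P,Q)=\tfrac12\sum_\tau|P(\tau)-Q(\tau)|. \]
\end{definition}

Throughout, $k$ is the number of contexts of $\cM$ and $\cN$ together, and $n$ is the size of the input. Probabilities are rationals written in binary, and $H$ is written in unary.

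\begin{remark}
A given finite-memory policy can be folded into the states. This leaves a latent MDP with a single action, so our upper bound also covers the distance under such a policy.
\end{remark}

\section{Motivation from Hypothesis Testing}
\label{sec:motivation}

Suppose that a slot machine was built to one of two designs $\cM$ and $\cN$, each with probability $\frac12$. We may play $H$ times and must then name the design. Our best chance of success is $\frac12(1+d(\cM,\cN))$.

As a concrete instance, take a single state, three arms $a,b,c$ and rewards in $\{0,1\}$. Each design has two equally likely contexts, with the following probabilities of reward $1$.
\begin{center}
\begin{tabular}{c|ccc}
$\cM$ & $a$ & $b$ & $c$\\\hline
context 1 & $1$ & $1$ & $1/2$\\
context 2 & $0$ & $1/2$ & $1$
\end{tabular}
\qquad
\begin{tabular}{c|ccc}
$\cN$ & $a$ & $b$ & $c$\\\hline
context 1 & $1$ & $0$ & $1/2$\\
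context 2 & $0$ & $1/2$ & $0$
\end{tabular}
\end{center}
Let $H=2$. Playing $a$ twice gives total variation $0$, and every other fixed pair of arms gives $\frac12$. An adaptive player does better. She plays $a$, which reveals the context but says nothing about the design. She then plays $b$ after reward $1$ and $c$ after reward $0$. Her second reward is always $1$ in $\cM$ and always $0$ in $\cN$, so $d(\cM,\cN)=1$.

An algorithm therefore faces two difficulties:
\begin{enumerate}
\item The value of an action depends on the whole history, and there are exponentially many histories.
\item The distance can be exponentially small because the two models nearly cancel. Rounding posterior probabilities to a grid gives only an additive guarantee.
\end{enumerate}
The next section deals with the first difficulty, and \Cref{sec:approx} with the second.

\section{Setting Up a Calculus of Tests}
\label{sec:tests}

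\subparagraph*{Linear presentations.}
We put the two models side by side. Let $\alpha\in\QQ^k$ list the weights of $\cM$ followed by the negated weights of $\cN$, and let $\omega=(1,\dots,1)$. Let $L(s,a,z,s')$ be the diagonal matrix that lists the probabilities $p_i(z,s'\mid s,a)$ of all $k$ contexts. For a trajectory $\tau$, let $L_\tau$ be the product of the matrices of its steps, with the first step on the right. Then
\begin{equation}\label{eq:linear}
P^\pi_\cM(\tau)-P^\pi_\cN(\tau)=\pi(\tau)\;\omega\cdot L_\tau\alpha .
\end{equation}
We call any rational data $(\alpha,L,\omega)$ satisfying \eqref{eq:linear} a \emph{linear presentation of dimension $k$}. The matrices need not be diagonal or non-negative.

For $x\in\RR^k$ put $D_t(s,x)=\sup_\pi\sum_\tau\pi(\tau)\,|\omega\cdot L_\tau x|$, where $\tau$ ranges over the trajectories of length $t$ from $s$. Thus $d(\cM,\cN)=\frac12D_H(s_0,\alpha)$.

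\begin{lemma}\label{lem:bellman}
We have $D_0(s,x)=|\omega\cdot x|$ and
\[ D_{t+1}(s,x)=\max_{a\in A}\sum_{z,s'}D_t\big(s',L(s,a,z,s')\,x\big). \]
The supremum defining $D_t(s,x)$ is attained by a deterministic policy.
\end{lemma}

\subparagraph*{Tests and seminorms.}
A \emph{test} is a vector $u\in\QQ^k$. A finite non-empty set $U$ of tests induces the seminorm $\|x\|_U=\max_{u\in U}|u\cdot x|$. For a family $U=(U_s)_{s\in S}$ of such sets, we define the family of tests that look one step further:
\[ \Gamma(U)_s=\Big\{\sum_{z,s'}\sigma_{z,s'}\,L(s,a,z,s')^{\mathsf T}u_{z,s'}\ \Big|\ a\in A,\ u_{z,s'}\in U_{s'},\ \sigma_{z,s'}\in\{-1,1\}\Big\}. \]

\begin{lemma}\label{lem:step}
For all $s$ and $x$,
\[ \|x\|_{\Gamma(U)_s}=\max_{a\in A}\sum_{z,s'}\|L(s,a,z,s')\,x\|_{U_{s'}}. \]
For rational $x$, a test $u\in\Gamma(U)_s$ with $u\cdot x=\|x\|_{\Gamma(U)_s}$ can be found with $O(k^2|A||Z|\sum_{s'}|U_{s'}|)$ arithmetic operations.
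\end{lemma}

Starting from $U_s=\{\omega\}$, the two lemmas show that $D_t(s,\cdot)$ is the seminorm of $\Gamma^t(U)_s$. The set $\Gamma(U)_s$ is in general too large to write down, but by \Cref{lem:step} we can optimize over it.

\begin{example}\label{ex:running}
In the example of \Cref{sec:motivation} we have $\alpha=\frac12(1,1,-1,-1)$. Up to sign, the tests after one step are $\omega$ and
\[ u_a=(1,-1,1,-1),\qquad u_b=(1,0,-1,0),\qquad u_c=(0,1,0,-1). \]
Now play $a$, and continue with $u_b$ after reward $1$ and with $u_c$ after reward $0$. This gives the test $(1,1,-1,-1)$, whose value at $\alpha$ is $2$.
\end{example}

\section{Approximating the Distance}
\label{sec:approx}

\subsection{Compression of Tests}

A test that is useless at $\alpha$ may be needed after some history. We therefore ask for a subset that is good in every direction. An absolute error bound is not enough: the tests $(1,0)$ and $(1,2^{-n})$ are very close, but only the second one detects $x=(0,1)$. The remedy is to choose coordinates from among the tests themselves and to lay a grid in those coordinates.

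\begin{lemma}[Compression]\label{lem:compress}
Let $K\subseteq\ZZ^k$ be finite and non-empty, with $K=-K$ and all entries at most $B\ge2$ in absolute value. Suppose an oracle returns, for each rational $x$, some $u\in K$ with $u\cdot x=\|x\|_K$. For rational $0<\eta<1$ put $N=2k(7k/\eta)^{k-1}$. Then one can compute a non-empty $U\subseteq K$ with $|U|\le N$ and
\[ \|x\|_U\ge(1-\eta)\|x\|_K\qquad\text{for all }x\in\RR^k. \]
The computation takes $N\cdot\mathrm{poly}(k,\log B,\log(1/\eta))$ time and oracle calls.
\end{lemma}

\subsection{The Approximation Scheme}

The scheme alternates $\Gamma$ with compression. Relative errors pass through $\Gamma$ unchanged, because the formula in \Cref{lem:step} involves only sums and maxima of seminorms. All cancellation takes place inside the tests, which are computed exactly.

\begin{theorem}\label{thm:fptas}
There is a deterministic algorithm that, given a linear presentation of dimension $k$ and a rational $0<\varepsilon<1$, computes a number $\tilde d$ and a deterministic finite-memory policy $\pi$ such that
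\[ (1-\varepsilon)\,d(\cM,\cN)\le\tilde d\le\TV(P^\pi_\cM,P^\pi_\cN)\le d(\cM,\cN). \]
It runs in time $(7kH/\varepsilon)^{2k}\cdot n^{O(1)}$. In particular, for every fixed number of contexts, the distance of RMMDPs and of latent MDPs has a fully polynomial-time approximation scheme.
\end{theorem}

\begin{example}
We continue \Cref{ex:running}. The policy of \Cref{thm:fptas} is read off from the way the best test was built. Its memory holds the current test. It starts with $(1,1,-1,-1)$ and plays $a$. It then moves to $u_b$ or $u_c$, according to the reward, and plays the corresponding arm.
\end{example}

\begin{remark}
Suppose that the hidden context may change, so that a step leads from context $i$ to context $j$ with probability $p(z,s',j\mid s,i,a)$. Taking this number as entry $(j,i)$ of a block of $L(s,a,z,s')$ again gives a linear presentation. Hence \Cref{thm:fptas} applies to partially observable MDPs with a fixed number of hidden states and arbitrarily many observable ones.
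\end{remark}

\section{Limits of Approximation}
\label{sec:lower}

In this section all models are RMMDPs with two possible rewards, and the two models being compared have the same transitions.

\subsection{Dependence on the Precision}

With one context on each side, the likelihood ratio is a one-dimensional martingale, and the policy maximizes a convex function of it. This might suggest that greedy choices are enough. In our reduction, however, all policies produce the same variance, and the final payoff is a parabola with one small spike. The parabola then contributes a constant, and steering the martingale into the spike is a subset-sum game.

\begin{theorem}\label{thm:exact}
Deciding whether $d(\cM,\cN)\ge\lambda$, for a given rational $\lambda$, is $\PSPACE$-complete. It is $\PSPACE$-hard even if $\cM$ and $\cN$ have one context each. In that case it is also $\PSPACE$-hard to compute $d(\cM,\cN)$ within an additive error that is given in binary.
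\end{theorem}

\subsection{Dependence on the Number of Contexts}

Two contexts suffice to check one linear equation in the chosen actions, since $e^{y}+e^{-y}$ is smallest exactly at $y=0$. Spreading a satisfiability instance over many equations gives the following bound. Recall that the exponential time hypothesis (ETH) says that 3-SAT has no subexponential-time algorithm~\cite{ipz}.

\begin{theorem}\label{thm:eth}
Assume ETH. There is a constant $c>0$ such that, for all sufficiently large $k$, no algorithm computes the distance of RMMDPs with at most $k$ contexts within additive error $\varepsilon$ in time $O((n/\varepsilon)^{ck})$.
\end{theorem}

Since $d\le1$, the same holds for relative error. So the exponent in \Cref{thm:fptas} is optimal up to a constant factor.

\subsection{Arbitrarily Many Contexts}

A \emph{stochastic constraint system} of arity $q$ has bits $b_1,\dots,b_m$, which are set in this order. Some of them are chosen by a player who sees the earlier bits, and the others are fair coins. It also has a list of constraints, each a predicate of $q$ distinct bits. Its \emph{value} is the largest expected fraction of satisfied constraints that the player can achieve.

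The following is the theorem $\PSPACE=\mathsf{RPCD}(\log n,1)$ of Condon, Feigenbaum, Lund and Shor, with one constraint for each random string of the verifier.

\begin{theorem}[\cite{cfls}]\label{thm:cfls}
There are constants $q$ and $\gamma<1$ such that it is $\PSPACE$-hard to distinguish systems of arity $q$ with value $1$ from those with value at most $\gamma$.
\end{theorem}

We let the context select a constraint and split the identity of the model into secret shares. The rewards hand out enough shares to recover the secret exactly when the constraint is satisfied.

\begin{proposition}\label{prop:sharing}
For every fixed $q$, a stochastic constraint system of arity $q$ can be transformed in polynomial time into two RMMDPs whose distance equals its value.
\end{proposition}

\begin{theorem}\label{thm:gap}
For every constant $0<\varepsilon<1$, it is $\PSPACE$-hard to distinguish pairs of RMMDPs at distance $1$ from pairs at distance at most $\varepsilon$. Hence, unless $\mathsf P=\PSPACE$, no polynomial-time algorithm approximates the distance within any constant factor, or within any constant additive error below $\frac12$.
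\end{theorem}

\begin{remark}
This hardness comes from the choice of policy. Under a given efficiently computable policy, one can sample trajectories and compute their likelihood ratios. The formula $\TV(P,Q)=\EE_P\max(0,1-Q/P)$ then gives additive estimates in randomized polynomial time, for any number of contexts.
\end{remark}

\section{Conclusion}

\subparagraph*{Related work.}
The closest work is that of Feng, Fu, Yang and Zhang~\cite{ffyz}, who raised the problem, and of Fu~\cite{fu}. Fu obtains deterministic relative approximations for mixtures of product distributions and of Markov chains by compressing zonotopes. Our scheme shares the idea of compressing a low-dimensional convex body after each step. The maximum over actions takes us outside the class of zonotopes, so we compress general symmetric polytopes that are accessible only through an oracle. For passive hidden Markov models, hardness and a polynomial-space approximation algorithm are due to Kiefer~\cite{kiefer}.

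Our tests are signed versions of the value vectors of Smallwood and Sondik~\cite{ss}. Keeping those that are optimal on a grid is the idea of point-based value iteration~\cite{pgt}, whose guarantee is additive. The set produced by \Cref{lem:compress} is an $\eta$-kernel in the sense of Agarwal, Har-Peled and Varadarajan~\cite{ahv}. The coordinates used to find it form a barycentric spanner, computed as by Awerbuch and Kleinberg~\cite{ak}.

Hiding a random clause from the player goes back to Papadimitriou and Tsitsiklis~\cite{pt}, and reward maximization with a hidden context is known to be $\PSPACE$-hard~\cite{skd}. The secret sharing scheme in \Cref{prop:sharing} is the standard one for a formula in disjunctive normal form~\cite{bl}. Haase and Kiefer~\cite{hk} used subset-sum games to prove hardness of cost problems in MDPs, where increments are unconstrained and the objective is a probability. \Cref{thm:exact} has to work with increments of mean zero and a convex objective. Splitting a formula into groups, as in \Cref{thm:eth}, follows P\u{a}tra\c{s}cu and Williams~\cite{pw}.

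\subparagraph*{Future work.}
Our running time is polynomial in the horizon itself. We do not know what happens when the horizon is written in binary. \Cref{thm:eth} uses an inverse polynomial error, so it leaves open whether the exponent can be made independent of $k$ when $\varepsilon$ is constant. It would also be interesting to study the \emph{smallest} distance that a policy can achieve, which is no longer described by a seminorm.

\appendix

\section{Proofs for Section~\ref{sec:tests} (Setting Up a Calculus of Tests)}

\begin{proof}[Proof of \Cref{lem:bellman}]
The case $t=0$ is the definition. A policy for $t+1$ steps consists of a distribution $\mu$ on the first action and, for each first step $(a,z,s')$, a policy $\pi_{a,z,s'}$ for $t$ steps from $s'$. These parts can be chosen independently. The sum defining $D_{t+1}(s,x)$ becomes
\[ \sum_a\mu(a)\sum_{z,s'}\sum_{\tau}\pi_{a,z,s'}(\tau)\,\big|\omega\cdot L_\tau L(s,a,z,s')\,x\big|. \]
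By induction, a deterministic choice of $\pi_{a,z,s'}$ makes the innermost sum attain its supremum $D_t(s',L(s,a,z,s')x)$. The result is linear in $\mu$, so a single action is optimal.
\end{proof}

\begin{proof}[Proof of \Cref{lem:step}]
A test in $\Gamma(U)_s$ has value $\sum_{z,s'}\sigma_{z,s'}\,u_{z,s'}\cdot L(s,a,z,s')x$ at $x$. For fixed $a$ the summands can be maximized separately, and each has maximum $\|L(s,a,z,s')x\|_{U_{s'}}$. Since $\Gamma(U)_s$ is closed under negation, its largest value at $x$ is also its largest absolute value. To find a maximizer, scan $U_{s'}$ for each triple $(a,z,s')$ and take the best action.
\end{proof}

\section{Proofs for Section~\ref{sec:approx} (Approximating the Distance)}

\begin{proof}[Proof of \Cref{lem:compress}]
\emph{A basis.} Let $E$ be the span of $K$. Given independent vectors $b_1,\dots,b_j\in K$, we query the oracle on a basis of their orthogonal complement. If all values are zero, then $b_1,\dots,b_j$ span $E$. Otherwise an answer with a non-zero value is independent of them, and we add it. This yields a basis $b_1,\dots,b_r\in K$ of $E$. If $r=0$ we return $K=\{0\}$, so assume $r\ge1$.

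\emph{Improving the basis.} Let $x_1,\dots,x_r\in E$ be the dual basis, so that $b_i\cdot x_j$ is $1$ for $i=j$ and $0$ otherwise. Every $u\in K$ equals $\sum_j(u\cdot x_j)\,b_j$. While some $j$ has $\|x_j\|_K>2$, we replace $b_j$ by the oracle's answer $u$ for $x_j$ and recompute the dual basis. This multiplies the Gram determinant of the basis by $(u\cdot x_j)^2>4$. That determinant is a positive integer, and it is at most $(kB^2)^k$ by Hadamard's inequality. So there are at most $\frac k2\log_2(kB^2)$ replacements.

For $y\in\RR^r$ write $x(y)=\sum_jy_jx_j$. Since $b_j\cdot x(y)=y_j$, and now $\|x_j\|_K\le2$ for all $j$, we have
\begin{equation}\label{eq:round}
\|y\|_\infty\le\|x(y)\|_K\le2r\|y\|_\infty .
\end{equation}

\emph{The grid.} Put $\ell=\lceil2r/\eta\rceil$. Let $G$ be the set of all $y$ with $\|y\|_\infty=1$ whose entries are multiples of $1/\ell$. Then $|G|\le2r(2\ell+1)^{r-1}\le N$. Let $U$ consist of the oracle's answers for the vectors $x(y)$ with $y\in G$.

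Both $\|x\|_U$ and $\|x\|_K$ depend only on the orthogonal projection of $x$ to $E$, and both are homogeneous. It therefore suffices to consider $x=x(y)$ with $\|y\|_\infty=1$. Rounding the entries of $y$ gives $y'\in G$ with $\|y-y'\|_\infty\le1/(2\ell)$. By \eqref{eq:round}, $\|x(y)-x(y')\|_K\le r/\ell\le\eta/2$. If $u\in U$ is the answer for $x(y')$, then
\[ u\cdot x(y)\ \ge\ \|x(y')\|_K-\tfrac\eta2\ \ge\ \|x(y)\|_K-\eta\ \ge\ (1-\eta)\|x(y)\|_K, \]
where the last step uses $\|x(y)\|_K\ge1$.

All queries are obtained by linear algebra from at most $k$ members of $K$ and one grid point. Their bit size is thus polynomial in $k$, $\log B$ and $\log(1/\eta)$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:fptas}]
Multiply $\omega$ and all matrices by a common denominator $\Lambda$, and divide $\alpha$ by $\Lambda^{H+1}$. This preserves \eqref{eq:linear} and increases the input size only polynomially. We may thus assume that $\omega$ and the matrices are integral, with entries at most $B_0$ in absolute value.

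Put $\eta=\varepsilon/H$ and $W^0_s=\{\omega\}$. For $t<H$, obtain $W^{t+1}_s$ by applying \Cref{lem:compress} to $K=\Gamma(W^t)_s$, with the oracle of \Cref{lem:step}. With each test we store the action and the tests $u_{z,s'}$ from which the oracle built it. The output is $\tilde d=\frac12\|\alpha\|_{W^H_{s_0}}$.

\emph{Accuracy.} We claim that $\|x\|_{W^t_s}\ge(1-\eta)^tD_t(s,x)$ for all $s$ and $x$. For $t=0$ this is an equality. For the inductive step, \Cref{lem:compress,lem:step,lem:bellman} give
\[ \|x\|_{W^{t+1}_s}\ge(1-\eta)\max_a\sum_{z,s'}\|L(s,a,z,s')x\|_{W^t_{s'}}\ge(1-\eta)^{t+1}D_{t+1}(s,x). \]
As $(1-\eta)^H\ge1-\varepsilon$, we get $\tilde d\ge(1-\varepsilon)\,d(\cM,\cN)$.

\emph{The policy.} For $u\in W^t_s$ with $t\ge1$, let $\pi_u$ play the action stored with $u$ and, after observing $(z,s')$, continue as $\pi_{u_{z,s'}}$. For $t=0$ let $\pi_u$ be the empty policy. Induction on $t$ and the triangle inequality give
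\[ |u\cdot x|\le\sum_\tau\pi_u(\tau)\,|\omega\cdot L_\tau x|\qquad\text{for all }x. \]
Choose $u\in W^H_{s_0}$ with $|u\cdot\alpha|=2\tilde d$ and put $\pi=\pi_u$. By \eqref{eq:linear}, $\tilde d\le\TV(P^\pi_\cM,P^\pi_\cN)$.

\emph{Running time.} The tests in $\Gamma(W^{t-1})_s$ are integral, with entries at most $B_0(k|Z||S|B_0)^t$ in absolute value. So they have polynomial bit size. There are $H|S|$ compressions. Up to factors polynomial in $n$ and $\log(1/\varepsilon)$, each makes $N$ oracle calls, and each call takes time $N$. Since $N^2=4k^2(7kH/\varepsilon)^{2k-2}$, the stated bound follows.
\end{proof}

\section{Proofs for Section~\ref{sec:lower} (Limits of Approximation)}

\begin{proof}[Proof of \Cref{thm:exact}]
For membership in $\PSPACE$, evaluate the recursion of \Cref{lem:bellman} depth first. It has depth $H$. Each level stores a vector, a partial sum and a running maximum, all of polynomial size once denominators have been cleared.

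For hardness we use the \emph{subset-sum game}. It is given by natural numbers $\theta$ and $v_{i,b}$, for $1\le i\le m$ and $b\in\{0,1\}$, written in binary. Bits $b_1,\dots,b_m$ are chosen in order, by an adversary for odd $i$ and by a solver for even $i$. Deciding whether the solver can force $\sum_iv_{i,b_i}=\theta$ is $\PSPACE$-complete~\cite{travers,fj}. Let $p$ be the solver's best probability of success against an adversary who tosses fair coins. Then $p=1$ if the solver wins the game, and $p\le1-2^{-m}$ otherwise.

\emph{Linearizing the distance.} Consider an MDP in which each state $s$ has a rational \emph{magnitude} $c(s)\ge0$, and the magnitudes along any trajectory sum to at most $C$. Let $0<\delta\le1/C$ and $Z=\{-1,1\}$. In state $s$, give reward $z$ probability $\frac12$ in $\cM$ and $\frac12(1+\delta z\,c(s))$ in $\cN$. With expectations taken in $\cM$,
\[ \TV(P^\pi_\cM,P^\pi_\cN)=\tfrac12\,\EE\Big|\prod_t\big(1+\delta z_tc(s_{t-1})\big)-1\Big|. \]
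Put $X=\sum_tz_tc(s_{t-1})$. The product differs from $1+\delta X$ by at most $e^{\delta C}-1-\delta C\le(\delta C)^2$. Hence
\begin{equation}\label{eq:lin}
\Big|d(\cM,\cN)-\frac\delta2\max_\pi\EE|X|\Big|\le\frac{(\delta C)^2}2 .
\end{equation}

\emph{The MDP.} Put $B=1+\theta+\sum_{i,b}v_{i,b}$, and let $c_0=mB+\theta$ and $c_{i,b}=B+v_{i,b}$. Let $R=2^\ell$ be the least power of two with $R\ge2c_0+2\sum_{i,b}c_{i,b}$. The actions are $0$ and $1$. States have magnitude $0$, and the action has no effect, unless we say otherwise.
\begin{itemize}
\item The initial state has magnitude $2c_0$ and leads to $r_1$.
\item For $i\le m$, the state $r_i$ leads to $(i,b)$. Here $b$ is a fair coin for odd $i$ and the chosen action for even $i$.
\item From $(i,b)$, a fair coin leads to one of two states. The \emph{live} state has magnitude $2c_{i,b}$ and leads to $r_{i+1}$. The \emph{dead} state has magnitude $2c_{i,1-b}$ and leads to $e_1$.
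\item From $r_{m+1}$, action $0$ leads to $e_1$ and action $1$ leads to $e_*$.
\item The states $e_1,\dots,e_\ell$ form a chain that ends in a sink, and $e_j$ has magnitude $2^{j-1}$.
\item The state $e_*$ has magnitude $\rho=R/2+1/R$ and leads to the sink.
\end{itemize}
The horizon is $3m+\ell+2$, and we can take $C=2R$.

\emph{The final payoff.} Let $Y$ be the part of $X$ accumulated before $e_1$ or $e_*$ is reached. It is an even integer with $|Y|\le R$, and the policy can compute it from the history.

The chain adds to $Y$ a uniformly random odd integer from the interval $(-R,R)$. The first $j$ odd positive numbers sum to $j^2$. So, given $Y=y$, the chain yields the expected payoff $\EE|X|$ equal to
\[ g(y)=\frac1R\Big(\Big(\frac{R+y}2\Big)^2+\Big(\frac{R-y}2\Big)^2\Big)=\frac{R^2+y^2}{2R}. \]
The state $e_*$ yields $\max(|y|,\rho)$ instead. For $y=0$ this equals $g(0)+1/R$. For even $y\ne0$ it is at most $g(y)$, because $g(y)\ge|y|$ and $g(y)\ge R/2+2/R$. Thus the best choice at $r_{m+1}$ yields $g(Y)$, plus a bonus of $1/R$ if $Y=0$.

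\emph{The parabola contributes a constant.} The increments of $Y$ are orthogonal. State $r_i$ is reached with probability $2^{1-i}$. Whichever bit is chosen there, the magnitude in round $i$ is $2c_{i,0}$ or $2c_{i,1}$, each with probability $\frac12$. So under every policy
\[ \EE Y^2=4c_0^2+\sum_{i=1}^m2^{2-i}(c_{i,0}^2+c_{i,1}^2). \]
Therefore $\kappa=\EE g(Y)$ is independent of the policy and can be computed in polynomial time.

\emph{The bonus.} Suppose that $r_{m+1}$ is reached. Let $\sigma_0$ be the reward in the initial state and $\sigma_i$ the reward in the live state of round $i$. Then
\[ Y/2=B\Big(m\sigma_0+\sum_i\sigma_i\Big)+\Big(\sigma_0\theta+\sum_i\sigma_iv_{i,b_i}\Big). \]
The second bracket is less than $B$ in absolute value. So $Y=0$ if and only if $\sigma_i=-\sigma_0$ for all $i$ and $\sum_iv_{i,b_i}=\theta$.

Think of all coins and rewards of $\cM$ as drawn in advance. The event that all rounds are live and $\sigma_i=-\sigma_0$ for all $i$ has probability $4^{-m}$, and it is independent of the adversary's bits. Once all other randomness is fixed within this event, a deterministic policy is a strategy for the solver. Hence the bonus is collected with probability at most $4^{-m}p$, and an optimal strategy attains this. We conclude that
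\[ \max_\pi\EE|X|=\kappa+4^{-m}p/R . \]

\emph{The threshold.} Put $\Delta=8^{-m}/R$ and $\delta=\Delta/(4C^2)$, so that the error in \eqref{eq:lin} is $\delta\Delta/8$. Let
\[ \lambda=\frac\delta2\big(\kappa+4^{-m}/R\big)-\frac{\delta\Delta}4 . \]
If the solver wins, then $d(\cM,\cN)\ge\lambda+\delta\Delta/8$. Otherwise $d(\cM,\cN)\le\lambda-\delta\Delta/8$. All these numbers have polynomial bit size, which proves both hardness claims.
\end{proof}

\begin{proof}[Proof of \Cref{thm:eth}]
By ETH and the sparsification lemma~\cite{ipz}, there is a $\delta_0>0$ such that satisfiability of 3-CNF formulas with $N$ variables and clauses in total cannot be decided in time $O(2^{\delta_0N})$.

\emph{From formulas to equations.} Take one coordinate for each variable and one for each clause. For each literal, take the $0/1$ vector that marks its variable and the clauses containing it. For each clause, take two copies of its unit vector. The formula is satisfiable if and only if some subset of these $2N$ vectors sums to the target, which is $1$ on variables and $3$ on clauses. Every subset sum has entries at most $5$.

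Fix $k\ge3$ and put $t=\lfloor(k-1)/2\rfloor$. Split the vectors into $t$ groups of size at most $\lceil2N/t\rceil$. Split the coordinates into $t$ blocks of size at most $\lceil N/t\rceil$, and read each block as a number in base $6$.

An action $a$ is a bit string of length $\lceil2N/t\rceil$. In step $i$ it selects a subset of group $i$. Let $y_{ij}(a)$ be block $j$ of the sum of that subset, where for $i=1$ we subtract block $j$ of the target. Then $|y_{ij}(a)|\le V:=6^{\lceil N/t\rceil}$. As no carries occur, the formula is satisfiable if and only if some actions $a_1,\dots,a_t$ make all the integers
\[ Y_j=\sum_{i=1}^ty_{ij}(a_i),\qquad 1\le j\le t, \]
equal to zero.

\emph{The models.} The states count the steps, and $H=t$. Put $\delta=1/(2V)$ and $g=2^{-t}\delta^2/(2t)$. The model $\cM$ has one context and always gives reward $1$. The model $\cN$ has $2t$ equally likely contexts $(j,\pm)$. In context $(j,\pm)$, action $a$ in step $i$ gives reward $1$ with a rational probability that is within $g/(4t)$ of $\frac12e^{\pm\delta y_{ij}(a)}$. Otherwise it gives reward $0$.

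Under a deterministic policy, $\cM$ produces a single trajectory $\tau$, so the total variation is $1-P^\pi_\cN(\tau)$. Every sequence of actions occurs in such a $\tau$ for some policy. The probability $P^\pi_\cN(\tau)$ is within $g/4$ of
\[ \frac{2^{-t}}t\sum_{j=1}^t\cosh(\delta Y_j). \]
This number equals $2^{-t}$ if all $Y_j$ vanish, and it is at least $2^{-t}+g$ otherwise. So the distance is at least $1-2^{-t}-g/4$ for satisfiable formulas, and at most $1-2^{-t}-3g/4$ for unsatisfiable ones. An approximation within $\varepsilon=g/5$ tells the two cases apart.

\emph{Running time.} For fixed $t$, the models can be built in time $O(2^{3N/t})$, and $n/\varepsilon=O(2^{8N/t})$. Since $k\le4t$, an algorithm running in time $O((n/\varepsilon)^{ck})$ would decide satisfiability in time $O(2^{32cN}+2^{3N/t})$. For $c=\delta_0/32$ and $t\ge3/\delta_0$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of \Cref{prop:sharing}]
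Let the constraints be $C_1,\dots,C_J$. Suppose that $C_j$ reads the bits at positions $i_{j,1},\dots,i_{j,q}$ and accepts the set $F_j\subseteq\{0,1\}^q$. We build models $\cM_0$ and $\cM_1$ with rewards in $\{0,1\}$.

\emph{Transitions.} For $i=1,\dots,m$ there is first a step that sets $b_i$, by the action or by a fair transition as the system prescribes. It is followed by $2^q$ steps labelled $(i,\xi)$, one for each $\xi\in\{0,1\}^q$. During these steps the state remembers $b_i$. The episode ends with $\lceil\log_2J\rceil$ \emph{index steps}.

\emph{Contexts.} A context of $\cM_\beta$ is drawn as follows. Choose $j$ uniformly. Then, independently for each $\xi\in F_j$, choose bits $\sigma_{\xi,1},\dots,\sigma_{\xi,q}$ uniformly subject to
\[ \sigma_{\xi,1}\oplus\dots\oplus\sigma_{\xi,q}=\beta . \]
There are at most $J\cdot2^{q2^q}$ contexts, so the construction is polynomial for fixed $q$.

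\emph{Rewards.} In the index steps, the rewards spell out $j$ in binary. In step $(i,\xi)$, the reward is $\sigma_{\xi,h}$ if $\xi\in F_j$, $i=i_{j,h}$ and $b_i=\xi_h$. All other rewards are fair coins.

\emph{The distance.} Fix a deterministic policy $\pi$. Let $Q$ be the law of the part of the trajectory before the index steps when all rewards are replaced by fair coins. Consider such a partial trajectory $\tau$, followed by the index steps that spell $j$. Write $\xi^*=(b_{i_{j,1}},\dots,b_{i_{j,q}})$.

For $\xi\in F_j$ with $\xi\ne\xi^*$, the rewards along $\tau$ use at most $q-1$ of the shares $\sigma_{\xi,h}$. Any $q-1$ shares are independent fair bits, whatever $\beta$ is. If $\xi^*\notin F_j$, the trajectory therefore has probability $Q(\tau)/J$ in both models. If $\xi^*\in F_j$, all $q$ shares of $\xi^*$ appear as rewards. The trajectory then has probability $2Q(\tau)/J$ in the model whose index $\beta$ is their parity, and probability $0$ in the other. Summing over $\tau$ and $j$ gives
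\[ \TV(P^\pi_{\cM_0},P^\pi_{\cM_1})=\frac1J\sum_{j=1}^JQ(C_j\text{ is satisfied}). \]
Under $Q$ the rewards are independent of the random bits of the system, so they only serve as private coins for the player. The maximum of the right-hand side over $\pi$ is therefore the value of the system.
\end{proof}

\begin{proof}[Proof of \Cref{thm:gap}]
Take $q$ and $\gamma$ from \Cref{thm:cfls}, and a constant $t$ with $\gamma^t\le\varepsilon$. Given a system of arity $q$, play $t$ copies of it one after the other. As constraints, take all conjunctions of one constraint from each copy. The new system has polynomial size and arity $qt$.

Its fraction of satisfied constraints is $f_1\cdots f_t$, where $f_h$ is the fraction satisfied in copy $h$. If the original value is $1$, so is the new one. If it is at most $\gamma$, then the expectation of $f_h$, conditioned on all earlier copies, is at most $\gamma$. The new value is then at most $\gamma^t\le\varepsilon$. Now apply \Cref{prop:sharing}.

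For the last claim, an approximation within a constant factor, or within a constant additive error below $\frac12$, separates $1$ from $\varepsilon$ once $\varepsilon$ is small enough.
\end{proof}

\end{document}
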